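\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\nn}{\mathsf{n}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{A note on the Number of Scrolls and Segre Varieties
through General Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note determines how many rational normal scrolls pass through the
largest possible number of general points.

\begin{theorem}\label{scrolls}
Let $k\ge 2$ and $d\ge\max(k,3)$, and consider smooth rational normal
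scrolls of dimension $k$ and degree $d$ in $\PP^{d+k-1}$.
\begin{enumerate}
\item[\rm(i)] If $d\ge 2k-1$, the number of scrolls which contain
$d+2k+1$ general points and meet a general $(d-2k+1)$-plane is
$$
\frac{(d-2k+2)(d-2k+3)}{k(k-1)}\binom{2k-2}{k-1}\binom{d}{k-2}.
$$
\item[\rm(ii)] If $d\le 2k-2$, the number of scrolls which contain
$d+2k+2$ general points and meet a general $2(d-k)$-plane is
$T_{k+1}-T_k$, where $T_j$ counts the standard Young tableaux of shape
$(d,d,2k-d)$ with $j$ descents.
\end{enumerate}
\end{theorem}

A descent of a tableau is an entry $i$ such that $i+1$ lies in a lower
row. The scrolls depend on $(d-1)(d+2k+1)+2k-2$ parameters and a point
imposes $d-1$ conditions, so the linear space uses up exactly the
parameters left over by the points.

The model for such statements is the unique rational normal curve
through $d+3$ general points of $\PP^d$. Coble \cite[Theorem 19]{Cob}
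found that $4$ Veronese surfaces pass through $9$ general points of
$\PP^5$. Scrolls through general points were constructed by Cavaliere,
Rossi and Valla \cite{CRV} and, with the Gale transform, by Eisenbud and
Popescu \cite{EP}. Coskun \cite{Cos} gave a degeneration algorithm for
counting surface scrolls, which covers the case $k=2$ of the theorem,
where the answer is $(d-1)(d-2)$. In arbitrary dimension, Landesman
\cite{Lan} proved that the two problems above have at least one
solution. The numbers of solutions can be read as genus zero
Gromov--Witten invariants of Grassmannians, so that any one of them is
in principle accessible to recursive methods, but we know of no earlier
formula for $k\ge3$. Together with Coble's number and the classical
cases of curves and quadrics, Theorem \ref{scrolls} counts the solutions
of Landesman's interpolation problem for all smooth varieties of minimal
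degree.

Section \ref{reduction} moves the problem to the space of configurations
of points on a line, and shows that no degenerate solutions appear there.
In Section \ref{tableaux} we evaluate the resulting integral. The method
allows any number of linear spaces, as long as there are at least
$d+2k+1$ points (Proposition \ref{general}).

For $d=k$ the scroll is the Segre variety $\PP^1\times\PP^{k-1}$. An
arbitrary Segre variety $\PP^a\times\PP^b\subset\PP^{ab+a+b}$ has
codimension $ab$ and depends on $ab(a+2)(b+2)$ parameters. Hence a
finite number $s(a,b)$ of them pass through $(a+2)(b+2)$ general points.
Finding $s(a,b)$ is the counterpart of the problem on Veronese varieties
posed by Deopurkar and Patel \cite{DP}, who solved the case of the
$3$-uple surface. Section \ref{segre} uses the Gale transform to
determine $s(a,b)$ for each $a\ge 2$ and all but finitely many $b$.

\begin{theorem}\label{segrethm}
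Let $a\ge2$ and $b\ge(a+1)^9$. Let $\mathcal N$ be the moduli space of
stable representations $E\to F$ of the Kronecker quiver with $a+b+3$
arrows, where $\dim E=a+1$ and $\dim F=a(a+2)$, and let
$\mathcal E,\mathcal F$ be its tautological bundles. Then
$$
s(a,b)=\int_{\mathcal N}c_{a(a+1)}(\mathcal F-\mathcal E)^{(a+2)(b+2)}.
$$
\end{theorem}

We do not settle the remaining values of $b$. They are discussed,
along with some examples, in Section \ref{further}.

The ground field is $\CC$ throughout, and $\PP(V)$ is the space of lines
in $V$.

\section{Reduction to points on a line}\label{reduction}

Let $k$ and $d$ be as in Theorem \ref{scrolls}, and let $U$ and $E$ be
vector spaces of dimensions $d+k$ and $2$. Fix $e\ge1$, put $N=d+2k+e$,
and fix integers $1\le\rho_1,\dots,\rho_s\le d-1$ with
\begin{equation}\label{balance}
\rho_1+\dots+\rho_s=2k-2-(e-1)(d-1)=N-3-de.
\end{equation}
This forces $e\le3\le d$, and so $k<N/2\le d+k$. We write $\nn$ for the
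number of smooth scrolls in $\PP(U)$ which contain $N$ general points
$[p_1],\dots,[p_N]$ and meet general linear spaces $\PP(\Lambda_l)$ with
$\dim\Lambda_l=d-\rho_l$.

A $d$-dimensional subspace $Y\subset\Hom(U,E)$ is a $2\times d$ matrix of
linear forms, up to column operations. It is {\sl $1$-generic} if it
contains no map of rank one. Equivalently, the evaluation map
$U\to Y^*\otimes E/t$ is onto for every $t\in\PP(E)$. The kernels
$R_t(Y)$ of these maps then have dimension $k$, and are the rulings of a
scroll of degree $d$. This scroll is smooth for general $Y$, and every
smooth scroll is obtained in this way \cite{EH}. Since $d\ge3$, a smooth
scroll has only one ruling by $(k-1)$-planes, so it determines $Y$ up to
$\PGL(E)$.

A scroll through the $p_i$ gives $N$ points of $\PP(E)$, namely the
rulings on which the $p_i$ lie. Conversely, for
$x=(x_1,\dots,x_N)\in\PP(E)^N$ we set
$$
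Y_x=\{g\in\Hom(U,E)\mid g(p_i)\in x_i\text{ for all }i\}.
$$

\begin{lemma}\label{compact}
Suppose that the $p_i$ are in linearly general position, that at most
$N/2$ of the $x_i$ coincide, and that $\dim Y_x\ge d$. Then $Y_x$
contains no map of rank one, and at most $k$ of the $x_i$ coincide.
\end{lemma}

\begin{proof}
Let $t\in\PP(E)$, and let $\nu\le N/2\le d+k$ be the number of $i$ with
$x_i=t$. Consider the reduction map $Y_x\to U^*\otimes E/t$. Its image
consists of linear forms vanishing at $\nu$ of the points. Its kernel is
the space of linear forms vanishing at the other $N-\nu$ points. Thus
$$
d\le\dim Y_x\le (d+k-\nu)+\max(0,\,d+k-N+\nu).
$$
If the last term were positive, the right side would equal $d-e<d$.
So the kernel is zero and $\nu\le k$.
\end{proof}

Let $P=\PP(E)^N\times\PP(E)^s$, with coordinates $(x,t)$. Give the $x_i$
general weights close to $1$ and the $t_l$ general positive weights close
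to $0$. For the action of $\PGL(E)$, every semistable point is then
stable, the action on the stable locus is free, and the quotient $\bar P$
is a smooth projective variety of dimension $N+s-3$. At a stable point at
most $N/2$ of the $x_i$ coincide, and every point at which fewer than
$N/2$ of them coincide is stable.

Let $\calY$ be the tautological subbundle on $G=\Gr(d,\Hom(U,E))$, and
let $\pi:G\times P\to P$ be the projection. The class
$$
\alpha=\pi_*\Big(\prod_{i=1}^N c_d(\calY^*\otimes E/x_i)
\prod_{l=1}^s c_{\rho_l+1}(\calY^*\otimes E/t_l)\Big)
$$
in the rational $\SL(E)$-equivariant cohomology of $P$ has degree
$N+s-3$. We use the same letter for the class it induces on $\bar P$.

\begin{proposition}\label{integral}
We have $\nn=\int_{\bar P}\alpha$.
\end{proposition}

\begin{proof}
In the open subset of $G\times\PP(E)^N\times U^N$ where the $p_i$ are in
linearly general position and at most $N/2$ of the $x_i$ coincide, let
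$\Phi$ be the locus $Y\subset Y_x$. It is the zero scheme of a section of
$\bigoplus_i\calY^*\otimes E/x_i$. By Lemma \ref{compact}, $Y$ is
$1$-generic at every point of $\Phi$. The equations $p_i\in R_{x_i}(Y)$
are therefore independent linear equations in the $p_i$. It follows that
the section is transverse, and that $\Phi$ is open in a vector bundle
over $\{Y\text{ $1$-generic}\}\times\PP(E)^N$. In particular $Y$ defines
a smooth scroll on a dense open subset of $\Phi$.

Now take $p$ general. By generic smoothness the fiber $M$ of $\Phi$ is
cut out transversally, and has pure dimension $N-de$ if it is not empty.
The singular scrolls form a subset of $M$ of smaller dimension. By Lemma
\ref{compact} and the inequality $k<N/2$, the variety $M\times\PP(E)^s$
is exactly the zero scheme of our section over the stable locus of $P$.

The rulings $R_{t_l}(Y)$ define a $\PGL(E)$-invariant morphism
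$$
M\times\PP(E)^s\longrightarrow\Gr(k,U)^s,
$$
under which the universal quotient bundles pull back to the bundles
$\calY^*\otimes E/t_l$. Let $\Gamma$ be the preimage of the product of the
Schubert varieties $\{R\mid R\cap\Lambda_l\ne0\}$. The class of the $l$-th
of these is $c_{\rho_l+1}$ of the quotient bundle. By Kleiman's theorem
\cite{Kl} and \eqref{balance}, $\Gamma$ is generically reduced of
dimension $3$, or empty, and its intersection with the locus of singular
scrolls has dimension less than $3$. All orbits have dimension $3$. Hence
$\Gamma$ is a reduced finite union of orbits, all of which belong to
smooth scrolls, and their number is $\int_{\bar P}\alpha$.

Every smooth scroll satisfying our conditions comes from such an orbit,
because a ruling contains at most $k$ of the $p_i$. It remains to see
that the $t_l$ are determined by the scroll. Meeting a given scroll in two
distinct points imposes at least $2\rho_l>\rho_l$ conditions on
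$\Lambda_l$. The scrolls through the $p_i$ depend on $\sum\rho_l$
parameters, so for general $\Lambda_1,\dots,\Lambda_s$ this happens for
no solution.
\end{proof}

\section{Scrolls and standard tableaux}\label{tableaux}

We evaluate the integral with two known formulas. Let $s_\mu(V)$ denote
the Schur polynomial in the Chern roots of a bundle $V$, extended as
usual to virtual bundles, so that $s_{(1^j)}=c_j$. The first formula is
the Gysin formula for kernel bundles \cite{HT,Pr}. If $A$ and $B$ are
vector bundles with $e=\rk B-\rk A+d\ge0$, and $\pi$ is the projection of
$\Gr(d,A)$, with subbundle $\calY$, then
\begin{equation}\label{gysin}
\pi_*\big(c_{\rm top}(\calY^*\otimes B)\,s_\mu(\calY^*)\big)
=s_{\mu+(e^d)}(A^*-B^*)
\end{equation}
for each partition $\mu$ with at most $d$ rows.

The second is the rank one case of the residue formula of Jeffrey and
Kirwan \cite{JK}. Let $0,\infty\in\PP(E)$ be the fixed points of a
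maximal torus, with tangent weights $u$ and $-u$. For a set $J$ of
factors of $P$, consider the fixed point with coordinates $\infty$ in $J$
and $0$ elsewhere, and let $a_Ju^{N+s-3}$ be the restriction of $\alpha$
to it. Then
\begin{equation}\label{residue}
\int_{\bar P}\alpha=-\frac12\sum_J(-1)^{|J|}a_J,
\end{equation}
where $J$ runs over the sets carrying less than half of the total weight.

For a partition $\lambda$ let $D_\lambda(n)=s_\lambda(1^n)$. By the
hook-content formula this is a polynomial in $n$ of degree $|\lambda|$,
whose roots are the numbers $i-j$ for $(i,j)$ a box of $\lambda$. Define
a linear functional $L_n$ on symmetric polynomials in
$y=(y_1,\dots,y_d)$ by
$$
L_n(s_\mu)=D_{\mu+(e^d)}(n).
$$
We write $\sigma_j$ for the $j$-th elementary symmetric polynomial, and
$y-1$ for $(y_1-1,\dots,y_d-1)$.

\begin{proposition}\label{general}
The number of scrolls through the $N$ points which meet the $s$ linear
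spaces is
$$
\nn=\frac12\sum_{j=0}^k(-1)^{j+1}\binom Nj\,
L_{d+k-j}\Big(\prod_{l=1}^s
\big(\sigma_{\rho_l+1}(y)-\sigma_{\rho_l+1}(y-1)\big)\Big).
$$
\end{proposition}

\begin{proof}
Work over a fixed point of $P$. Let $t\in\{0,\infty\}$ have tangent
weight $\pm u$, and put $Q=E/t$. The weights of $E^*\otimes Q$ are $0$
and $\pm u$. The weight of $(E/x_i)^*\otimes Q$ is $0$ if $x_i=t$, and
$\pm u$ otherwise. Applying \eqref{gysin} to $A=\Hom(U,E)\otimes Q^*$ and
$B=\bigoplus_i(E/x_i)\otimes Q^*$ gives
\begin{multline}\label{local}
\pi_*\Big(s_\mu(\calY^*\otimes Q)\prod_i c_d(\calY^*\otimes E/x_i)\Big)\\
=(\pm u)^{|\mu|+de}\,D_{\mu+(e^d)}\big(d+k-\#\{i\mid x_i\ne t\}\big).
\end{multline}
Take $t=0$, and let $y$ be the Chern roots of $\calY^*\otimes Q$. The
roots of $\calY^*\otimes E/t_l$ are $y$ if $t_l=0$, and $y-u$ if
$t_l=\infty$. Fix $x$, with $j$ coordinates equal to $\infty$. By
\eqref{local}, the sum of $(-1)^{|J|}a_J$ over the $2^s$ positions of the
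$t_l$ is $(-1)^j$ times the value of $L_{d+k-j}$ in the statement.

The sum \eqref{residue} includes all fixed points with $j<N/2$ and none
with $j>N/2$. The partitions $\mu+(e^d)$ have $d$ rows, so \eqref{local}
vanishes for $k<j\le N/2$. This leaves the terms with $j\le k$.
\end{proof}

For one linear space the formula simplifies.

\begin{proposition}\label{one}
Let $s=1$, let $\rho=\rho_1$, and let $\lambda=(e^d)+(1^{\rho+1})$. Then
$$
\nn=\sum_{j=0}^k(-1)^{j+1}\binom Nj D_\lambda(d+k-j).
$$
\end{proposition}

\begin{proof}
Note that $|\lambda|=N-2$, and put $b_j=(-1)^j\binom NjD_\lambda(d+k-j)$.
The polynomial $D_\lambda$ vanishes at $-e,\dots,d-1$, so $b_j=0$ for
$k<j\le N-k$. Its degree is less than $N$, so $\sum_{j=0}^Nb_j=0$.

This time use \eqref{local} with $t=t_1$ and $\mu=(1^{\rho+1})$. The
fixed points at which $j$ of the $x_i$ equal $\infty$ contribute $b_j$ to
$\sum(-1)^{|J|}a_J$ if $t_1=0$, and $-b_{N-j}$ if $t_1=\infty$. Therefore
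$$
\nn=-\frac12\Big(\sum_{j=0}^kb_j-\sum_{j=0}^kb_{N-j}\Big)
=-\sum_{j=0}^kb_j,
$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scrolls}]
Case (i) is $e=1$, $\rho=2k-2$, and case (ii) is $e=2$, $\rho=2k-1-d$.
Define $h_i$ by
$$
\sum_ih_iq^i=(1-q)^{N-1}\sum_{n\ge0}D_\lambda(n)q^n .
$$
Since $D_\lambda(n)=0$ for $0\le n<d$, Proposition \ref{one} says that
\begin{equation}\label{difference}
\nn=h_{d+k-1}-h_{d+k}.
\end{equation}
We have $N-1=|\lambda|+1$, so $h_i$ is the number of standard tableaux of
shape $\lambda$ with $i-1$ descents \cite[Section 7.19]{St}.
Transposition replaces the descent set by its complement in
$\{1,\dots,N-3\}$. In case (ii) the transposed shape is $(d,d,2k-d)$, and
\eqref{difference} becomes $T_{k+1}-T_k$.

In case (i), $\lambda$ has two columns, of lengths $d$ and $2k-1$, and
$$
D_\lambda(n)=\frac{d-2k+2}{d+1}\binom nd\binom{n+1}{2k-1}.
$$
Euler's transformation of the hypergeometric series gives
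\begin{align*}
\sum_{n\ge0}\binom nd\binom{n+1}{2k-1}q^n
&=\binom{d+1}{2k-1}\,q^d\;{}_2F_1(d+1,d+2;\,d-2k+3;\,q)\\
&=(1-q)^{-d-2k}\sum_i\binom{2k-2}{i}\binom{d+1}{2k-1-i}q^{d+i}.
\end{align*}
Here $d+2k=N-1$, so \eqref{difference} reads
$$
\nn=\frac{d-2k+2}{d+1}\left[\binom{2k-2}{k-1}\binom{d+1}{k}
-\binom{2k-2}{k}\binom{d+1}{k-1}\right].
$$
The bracket equals $\frac{d-2k+3}{k}\binom{2k-2}{k-1}\binom{d+1}{k-1}$,
and the stated product follows.
\end{proof}

\section{Segre varieties and the Gale transform}\label{segre}

In this section we change notation and put
$$
m=a+1\ge3,\quad n=b+1,\quad \kappa=m^2-1,\quad r=m+n+1,\quad
N=(m+1)(n+1).
$$
The spaces $E$, $F$ and $Z$ have dimensions $m$, $\kappa$ and $r$. A
representation of the Kronecker quiver is a linear map
$\psi:Z\to\Hom(E,F)$. If $H$ is its image, then $\psi$ is semistable when
\begin{equation}\label{stable}
\dim HE'\ge\frac{\kappa}{m}\dim E'\quad\text{for all subspaces }E'\subset E.
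\end{equation}
Since $m$ and $\kappa$ are coprime, semistability implies stability, and
$\mathcal N$ is a smooth projective fine moduli space \cite{Ki}. Its
dimension is $rm\kappa-m^2-\kappa^2+1=N(m^2-m)$. Every surjective $\psi$
is stable.

We need one inequality from linear algebra.

\begin{lemma}\label{frame}
Let $H\subsetneq\Hom(E,F)$ be a subspace of dimension $h$, and let
$c=\dim Hx$ for general $x\in E$. If the images of the non-injective
elements of $H$ span $F$, then $h+\kappa<(m+1)c$.
\end{lemma}

\begin{proof}
Let $H_x=\{A\in H\mid Ax=0\}$. The evaluation maps $H\to F$ depend
linearly on $x$. At a point of maximal rank, every map in a linear family
sends the kernel into the image. So $H_xE\subset Hx$ for general $x$.

For general $x_1,\dots,x_m$ put
$$
u_l=\dim\Big(\bigcap_{j<l}H_{x_j}\Big)x_l,\qquad
v_l=\dim\Big(\sum_{j\le l}Hx_j\Big/\sum_{j<l}Hx_j\Big).
$$
Both sequences are nonincreasing and start with $c$, and their sums are
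$h$ and $\kappa$. The space $H_{x_1}x_2$ lies in $F_0=Hx_1\cap Hx_2$,
which has dimension $c-v_2$. Hence $u_2+v_2\le c$, and
$h+\kappa\le(m+1)c$.

Suppose that equality holds, and let $u=\dim F_0$. Then $u_l=u$ and
$v_l=c-u$ for all $l\ge2$. The space $(H_{x_1}\cap H_{x_2})x_3$ has
dimension $u$ and lies in $F_0\cap Hx_3$. Thus $F_0\subset Hx$ for general
$x$, and $Hx\cap Hx'=F_0$ for a general pair $x,x'$. In particular
$H_xx'\subset F_0$, so $H_x\subset\Hom(E,F_0)$ for general $x$.

Since $H_x+H_{x'}$ has codimension $c-u$ in $H$, the image $\bar H$ of
$H$ in $\Hom(E,F/F_0)$ has dimension at most $c-u$. On the other hand,
$\bar H\otimes E$ maps onto $F/F_0$, which has dimension
$\kappa-u=m(c-u)$. This map is therefore bijective, and every nonzero
element of $\bar H$ is injective. The non-injective elements of $H$ must
then map into $F_0$, so $F_0=F$. This gives $c=\kappa$ and $h=m\kappa$,
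contrary to hypothesis.
\end{proof}

Let $p_1,\dots,p_N$ span a space $U$ of dimension $mn$. Their {\sl Gale
transform} consists of the images $z_1,\dots,z_N\in Z$ of the coordinate
vectors in an exact sequence
$$
0\to U^*\to\CC^N\to Z\to0.
$$
Every spanning tuple $z\in Z^N$ arises in this way, and general $p$
correspond to general $z$. For $x\in\PP(E)^N$ consider the map
$$
\varphi:\bigoplus_{i=1}^Nx_i\longrightarrow Z\otimes E,\qquad
(v_i)\mapsto\sum z_i\otimes v_i.
$$
Its kernel is $Y_x=\{g\in\Hom(U,E)\mid g(p_i)\in x_i\text{ for all }i\}$.
Its cokernel $F_x$ comes with a map $\psi:Z\to\Hom(E,F_x)$ such that
$\psi(z_i)x_i=0$ for all $i$. Thus the kernel gives determinantal
equations for the $p_i$, and the cokernel gives determinantal equations
for the $z_i$. This is a variant of the duality for determinantal sets of
points in \cite[Section 6]{EP}.

We have $\dim F_x-\dim Y_x=\kappa-n$. Let $\Delta$ be the set of pairs
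$(z,x)$ for which $z$ spans $Z$, $\dim Y_x=n$ and $\dim F_x=\kappa$. It
has two open subsets of interest: the set $\Delta_1$ where
$U\to\Hom(Y_x,E)$ is bijective, and the set $\Delta_2$ where $\psi$ is
surjective. These definitions make sense for all $n\ge0$.

\begin{lemma}\label{meet}
If $n\ge m\kappa$, then $\Delta_1\cap\Delta_2\ne\emptyset$.
\end{lemma}

\begin{proof}
For $n=0$, take a basis $z_1,\dots,z_{m+1}$ of $Z$ and any $x$. This is a
point of $\Delta_1$, with $F=F_x=\bigoplus E/x_i$, and $H=\psi(Z)$ is
spanned by the projections $E\to E/x_i$. These are not injective, and
their images span $F$. It is enough to show how to pass from a point of
$\Delta_1$ for $n$ to one for $n+1$, keeping $F$ and enlarging $H$, unless
$H$ is already all of $\Hom(E,F)$.

Choose general vectors $\xi_0,\dots,\xi_m\in E$ with sum zero. The maps
$A\in\Hom(E,F)$ with $A\xi_j\in H\xi_j$ for all $j$ form a space of
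dimension at least
$$
m\kappa-(m+1)(\kappa-c)=(m+1)c-\kappa.
$$
If $H\ne\Hom(E,F)$, Lemma \ref{frame} allows us to choose such an $A$
outside $H$. Otherwise take $A=0$. Pick $\delta_j\in Z$ with
$\psi(\delta_j)\xi_j=-A\xi_j$.

Replace $Z$ by $Z\oplus\CC$ and each $z_i$ by $(z_i,0)$. Add $m+1$ new
vectors $(\varepsilon\delta_j,1)$, with corresponding points
$[\xi_j]\in\PP(E)$. For $\varepsilon=0$ the new $\varphi$ is the direct
sum of the old one and the surjection $\bigoplus\CC\xi_j\to E$, so we have
a point of $\Delta_1$. For every $\varepsilon$, the map
$\psi_\varepsilon(z,w)=\psi(z)+\varepsilon wA$ exhibits $F$ as a quotient
of the new cokernel. By semicontinuity we get a point of $\Delta_1$ for
general $\varepsilon$, and the image of $\psi_\varepsilon$ is $H+\CC A$.
\end{proof}

\begin{proposition}\label{gale}
Let $n\ge m\kappa$ and let the $p_i$ be general. The Segre varieties
through the $p_i$ correspond bijectively to the points
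$[\psi]\in\mathcal N$ such that $\psi$ is surjective and no $\psi(z_i)$
is injective.
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the variety of triples $(z,x,Y)$, where $Y\subset Y_x$
has dimension $n$ and $U\to\Hom(Y,E)$ is bijective. The pair $(x,Y)$
ranges over the open subset of the Grassmann bundle
$\Gr(n,\bigoplus x_i)$ on which $Y\otimes E^*\to\CC^N$ is injective. The
image of this map is $U^*$, so the pair determines $z$ up to $\GL(Z)$.
Hence $\mathcal A$ is irreducible of dimension
$$
N(m-1)+n(N-n)+r^2=Nr+\kappa.
$$

Let $\mathcal B$ be the variety of triples $(z,x,F)$, where $F$ is a
$\kappa$-dimensional quotient of $F_x$ and $\psi:Z\to\Hom(E,F)$ is onto.
Here $F$ ranges over an open set of quotients of $Z\otimes E$, the tuple
$x$ is arbitrary, and each $z_i$ is confined to a subspace of codimension
$\kappa$. Hence $\mathcal B$ is irreducible of dimension
$$
\kappa(rm-\kappa)+N(m-1+r-\kappa)=Nr+\kappa.
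$$
By Lemma \ref{meet}, $\Delta_1\cap\Delta_2$ is a dense open subset of both
$\mathcal A$ and $\mathcal B$.

The group $\PGL(E)$ has dimension $\kappa$, and acts on both varieties
without moving $z$. The actions are free. Indeed, if $\theta\in\GL(E)$
preserves $Y$, then there is $\theta'\in\GL(Y)$ with $\theta A=A\theta'$
for all $A\in\Hom(Y,E)$, so $\theta$ is a scalar; the same argument
applies to $F$. Consequently the fiber over a general $z$ is a finite
union of orbits, and avoids any given invariant proper closed subset. In
particular the general fibers of $\mathcal A$ and $\mathcal B$ coincide.

As $m\ne n$, the orbits in the fiber of $\mathcal A$ are the Segre
varieties through the $p_i$. On the fiber of $\mathcal B$ the kernel of
$\psi(z_i)$ is exactly $x_i$, since this is a nonempty open condition on
$\mathcal B$. So its orbits are the points $[\psi]$ of the statement.
\end{proof}

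The next proposition replaces Lemma \ref{compact}. It says that
$\mathcal N$ contains no other solutions.

\begin{proposition}\label{noexcess}
Let $n\ge m^9$ and let $z\in Z^N$ be general. If $\psi$ is stable and no
$\psi(z_i)$ is injective, then $\psi$ is surjective.
\end{proposition}

\begin{proof}
Let $H=\psi(Z)$ and $h=\dim H$, and choose points $x_i\in\PP(E)$ with
$\psi(z_i)x_i=0$. Put $c_i=\dim Hx_i$. Let $d_i$ be the dimension at
$x_i$ of the locally closed set $\{x\in\PP(E)\mid\dim Hx=c_i\}$, and let
$W_i$ be a component of this set through $x_i$ of dimension $d_i$.

We begin with a dimension count. Let $E'\subset E$ be a subspace, let $S$
be a set of indices with $x_i\in\PP(E')$ for all $i\in S$, and let $h'$ be
the dimension of the restriction $H'\subset\Hom(E',F)$ of $H$. We claim
that
\begin{equation}\label{count}
\sum_{i\in S}(c_i-d_i)\le rh'+m^6/4.
\end{equation}
To see this, fix $S$, the abstract space $E'$, and the integers
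$h',c_i,d_i$. The subspace $H'$ depends on at most $m^6/4$ parameters, and
the surjection $Z\to H'$ on $rh'$ parameters. Given these, $x_i$ depends
on at most $d_i$ parameters, and then $z_i$ on $r-c_i$. If \eqref{count}
fails, the tuples $(z_i)_{i\in S}$ so obtained are not dense in $Z^S$.
There are finitely many choices of the fixed data, so a general $z$
avoids all these sets.

We now choose $S$ and $E'$. Take a general point
$(\xi_1,\dots,\xi_N)\in\prod W_i$, so that every subfamily has the largest
possible rank. Let $S$ be a nonempty set of indices which maximizes
$|S|/\rk(\xi_i)_{i\in S}$. Let $E'$ be the span of these $\xi_i$, and
put $m'=\dim E'$ and $w=m'(m+1)/m$. Then
\begin{equation}\label{size}
|S|\ge m'N/m=w(n+1)>m'.
\end{equation}
By maximality, removing one index from $S$ does not lower the rank. Hence
$W_i\subset\PP(E')$ for $i\in S$, as otherwise moving $\xi_i$ would raise
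the rank. So \eqref{count} applies. Maximality also says that the constant
vector with entries $m'/|S|$ satisfies the inequalities of Edmonds'
description of the base polytope of a matroid \cite{Ed}. There is
therefore a probability distribution on the subsets $B\subset S$ indexing
a basis of $E'$, under which each $i\in S$ lies in $B$ with probability
$m'/|S|$.

Fix such a $B$ and an index $i\in S$, and regard the $\xi_j$ as vectors.
Evaluation embeds $H'$ in $\bigoplus_{j\in B}H\xi_j$, so
\begin{equation}\label{basis}
\sum_{j\in B}c_j\ge h'.
\end{equation}
Write a general point of $W_i$ as $\xi=\sum_{j\in B}\lambda_j\xi_j$, and
let $E''$ be the span of the $\xi_j$ with $\lambda_j\ne0$. Then
$W_i\subset\PP(E'')$, so $\dim E''\ge d_i+1$. In the complex
$$
H'\longrightarrow H\xi\oplus\bigoplus_{j\in B}H\xi_j\longrightarrow HE'',
$$
the first map is evaluation, and the second sends $(v,(v_j))$ to
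$v-\sum\lambda_jv_j$. The first map is injective and the second is
surjective. Together with \eqref{stable} this gives
\begin{equation}\label{extra}
c_i+\sum_{j\in B}c_j\ge h'+\frac{\kappa}{m}(d_i+1).
\end{equation}

Let $\bar c$ and $\bar d$ be the means of the $c_i$ and the $d_i$ over
$S$. Averaging \eqref{basis} and \eqref{extra} over $B$ and $i$, we get
$$
m'\bar c\ge h',\qquad (m'+1)\bar c\ge h'+\frac{\kappa}{m}(\bar d+1).
$$
Add these inequalities with coefficients $1-m'/m$ and $m'/m$. The result
is $w\bar c\ge h'+w(m-1)(\bar d+1)/m$, that is,
$$
\bar c-\bar d\ge\frac{h'}{w}+\frac{m-1-\bar d}{m}.
$$
We multiply by $|S|$ and compare with \eqref{count}. Using \eqref{size},
$r=n+1+m$ and $h'\le m^3$, we find
$$
\sum_{i\in S}(m-1-d_i)\le m\,(mh'+m^6/4)\le m^7/2.
$$
Since $|S|>m^7/2$, some $W_i$ with $i\in S$ is dense in $\PP(E)$. Hence
$E'=E$, and $|S|=N$ by \eqref{size}.

It follows that at least $N-m^7/2$ indices have $d_i=m-1$. For these,
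$c_i$ is the generic value $c\le\kappa$. Suppose that $H\ne\Hom(E,F)$.
The non-injective maps $\psi(z_i)$ span $H$, and $HE=F$ by \eqref{stable}.
So Lemma \ref{frame} applies, and gives $(m+1)(c-m+1)\ge h+1$. Now use
\eqref{count} for the indices with $d_i=m-1$:
$$
(n+1)(h+1)-m^9/2\le(N-m^7/2)(c-m+1)\le(n+1+m)h+m^6/4.
$$
This yields $n+1\le m^4+m^6/4+m^9/2<m^9$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{segrethm}]
Each $z_i$ defines a map $\mathcal E\to\mathcal F$ on $\mathcal N$. Its
degeneracy scheme $\Sigma_i$ has expected codimension
$\kappa-m+1=a(a+1)$, and supports the Porteous class
$c_{a(a+1)}(\mathcal F-\mathcal E)$ \cite[Theorem 14.4]{Fu}. By
Propositions \ref{gale} and \ref{noexcess}, for general $z$ the
intersection $\Sigma_1\cap\dots\cap\Sigma_N$ consists of $s(a,b)$ points,
and $\psi$ is surjective at each of them. Over the open set of surjective
$\psi$, the scheme of pairs $([\psi],z)$ with $[\psi]\in\bigcap\Sigma_i$
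is reduced, because it is locally the preimage of a product of generic
determinantal varieties under a smooth map. Its fiber over a general $z$
is therefore reduced. So each of the $s(a,b)$ points contributes $1$ to
the product of the $N$ Porteous classes.
\end{proof}

\section{Examples and remaining cases}\label{further}

The first values given by Theorem \ref{scrolls} are the following.
$$
\begin{array}{c|rrrrrr}
 & d=3 & 4 & 5 & 6 & 7 & 8\\ \hline
k=2 & 2 & 6 & 12 & 20 & 30 & 42\\
k=3 & 10 & 60 & 10 & 36 & 84 & 160\\
k=4 & & 77 & 630 & 1050 & 70 & 280
\end{array}
$$

\begin{remark}
The linear space in Theorem \ref{scrolls} is a point exactly when
$d=2k-1$ or $d=k$. In the first case we obtain
$$
\frac{2}{k(k-1)}\binom{2k-2}{k-1}\binom{2k-1}{k-2}
$$
scrolls through $4k+1$ general points of $\PP^{3k-2}$. In the second case
Proposition \ref{one} gives, for $k\ge3$,
$$
s(1,k-1)=\sum_{j=0}^k(-1)^{j+1}\binom{3k+2}{j}\,\mathrm{PP}(3,k,k-j),
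$$
where $\mathrm{PP}$ is the number of plane partitions in a box with the
given sides. For $k=3,4,5,6$ there are thus $10$, $77$, $756$ and $8724$
Segre varieties $\PP^1\times\PP^{k-1}$ through $3k+3$ general points.
\end{remark}

\begin{remark}
The bound $(a+1)^9$ in Theorem \ref{segrethm} comes from the crude count
\eqref{count}, and we have not tried to optimize it. We do not know
whether the formula holds for all $b>a$. For $b=a$ one would expect the
integral to count each Segre variety twice, once for each projection to
$\PP^a$.
\end{remark}

\end{document}
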